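\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\ve{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}{\LARGE\bf Classification of higher rank dynamical symmetries\\[1.5ex] for quantum Hamiltonian hierarchies}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.7cm

\begin{abstract}
We classify the hierarchies of Schr\"odinger operators, on analytic manifolds of any dimension and signature, whose first order intertwining operators generate a simple Lie algebra of rank at least two. No form is assumed for the metric, for the potentials or for their dependence on the parameters. Only $sl(n+1)$, $so(2n+1)$ and $so(2n+2)$ occur. In each case the metric is locally a warped product with an $n$-dimensional fibre of constant curvature, and the fibre carries the generic superintegrable system. The classification extends to all the indecomposable Kac--Moody algebras of rank at least two except $A_1^{(1)}$. Among the semisimple algebras without $sl(2)$ ideals, $so(2N+2)$ is the largest one in dimension $N$, and it determines the Hamiltonian.
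\end{abstract}

\section{Introduction}

The factorization method \cite{IH} is one of the main sources of exactly solvable quantum systems, among them the oscillator, Kepler, Morse and P\"oschl--Teller potentials. It places a Hamiltonian in a hierarchy whose members are connected by first order operators. These operators often close a Lie algebra of rank one \cite{Miller}, called the dynamical or potential algebra \cite{AGI}. The classical lists of such one-dimensional systems are obtained by prescribing how the operators depend on the parameters \cite{IH,CR}.

Calzada, Negro and del Olmo \cite{CNO1,CNO2} found a factorization of higher rank for the generic superintegrable Hamiltonian
\be\label{gen}
H^S_l=-\Delta_{S^n}+\sum_{p=0}^n\frac{l_p^2-1/4}{s_p^2},\qquad s_0^2+\dots+s_n^2=1,
\ee
with $n=2$. Its intertwining operators close $su(3)$ and, when reflections of the parameters are included, $so(6)$. These operators were studied further in \cite{ML}, and the hyperboloid gives $su(2,1)$ and $so(4,2)$ \cite{CKNO}. Potential algebras are also known for non-central Coulomb systems in higher dimensions \cite{KV}. For every $n$ the Hamiltonian (\ref{gen}) is a reduction of an $so(2n+2)$ system \cite{GVVZ}, and its symmetries are described by Racah operators \cite{Iliev}. A spectrum generating algebra for $n=2$ has been identified recently \cite{CLM}.

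All these works start from a Hamiltonian and construct an algebra. In the opposite direction, the conditions imposed by one first order intertwiner were studied in Euclidean space \cite{KTV} and on curved surfaces \cite{SZ}, and those imposed by two of them in the plane \cite{DKOV}. As far as we know, it has not been determined which algebras of higher rank can occur, or for which systems.

In this paper we solve this problem. Suppose that the Chevalley generators of a simple Lie algebra of rank at least two act as first order intertwiners of a hierarchy $-\Delta+V_m$, and that the potential does change when a generator is iterated. We prove that the algebra is $sl(n+1)$, $so(2n+1)$ or $so(2n+2)$, and that locally
\[
g=g_B+f^2g_{S^n},\qquad V_m=U+\frac1{f^2}\sum_{p=0}^n\frac{l_p(m)^2-1/4}{s_p^2},
\]
where $f$ and $U$ are functions on a base $B$. Thus $sp(2n)$ with $n\ge3$ and the five exceptional algebras never appear. On a surface, the algebras found in \cite{CNO1} force the curvature to be constant and the potential to be that of (\ref{gen}). This contrasts with rank one, where every one-dimensional potential belongs to a hierarchy.

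In sections \ref{s2} and \ref{s3} we define the hierarchies and describe those based on (\ref{gen}). Sections \ref{s4} and \ref{s5} analyse the operators that belong to one and to two simple roots. In section \ref{s6} we recover the Dynkin diagram, the metric and the potentials, and we state the classification and its consequences.

\section{Hamiltonian hierarchies and intertwining operators}\label{s2}

Let $(M,g)$ be a connected analytic pseudo-Riemannian manifold of dimension $N$, with gradient $\nabla$ and Laplace--Beltrami operator $\Delta$. Functions and coefficients of operators will be quotients of complex valued analytic functions. They form a field, so we may divide by any function that does not vanish identically. Local coordinates are taken near a generic point of the complexification of $M$, and identities found there extend by analyticity. For the same reason we work with complex Lie algebras, which covers all their real forms at once.

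Let $C=(c_{ij})$ be an $r\times r$ generalized Cartan matrix \cite{Kac}. This means that $c_{ii}=2$, that the other entries are non-positive integers, and that $c_{ij}=0$ if and only if $c_{ji}=0$. Two different nodes $i,j$ are \emph{neighbours} if $c_{ij}\ne0$. We write $e_i$ for the basis of $\Z^r$, and $D_iu(m)=u(m+e_i)-u(m)$.

A \emph{hierarchy of type $C$} consists of Hamiltonians $H_m=-\Delta+V_m$, $m\in\Z^r$, and differential operators $E_i^m$, $F_i^m$ of order exactly one with the following three properties. First, they intertwine the Hamiltonians,
\[
E_i^mH_m=H_{m+e_i}E_i^m,\qquad F_i^mH_{m+e_i}=H_mF_i^m .
\]
Second, the index-free operators $E_i,F_i$, which act as in \cite{FNO,CNO1} on the direct sum over $m$ of the function spaces, satisfy the Chevalley--Serre relations
\be\label{chev}
[E_i,F_j]=\delta_{ij}h_i,\qquad
({\rm ad}\,E_i)^{1-c_{ij}}E_j=({\rm ad}\,F_i)^{1-c_{ij}}F_j=0\quad(i\neq j).
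\ee
Here $h_i$ multiplies the $m$-th summand by the number $h_i(m)=h_i(0)+\sum_jc_{ij}m_j$. Explicitly, the first relation reads
\be\label{chev2}
E_i^{m-e_i}F_i^{m-e_i}-F_i^mE_i^m=h_i(m),\qquad E_i^mF_j^m=F_j^{m+e_i}E_i^{m+e_j}\quad(i\ne j).
\ee
Third, the hierarchy is not stationary:
\be\label{N}
\mbox{for each $m$ and $i$, the potentials $V_{m+ke_i}$, $k\in\Z$, are not all equal.}
\ee
Multiplying the $m$-th summand by a constant $\nu(m)\neq0$ rescales the intertwiners and preserves all these properties. We call this a \emph{change of normalization}.

\subsection{The conditions on one intertwiner}

Let $X$ be a vector field and $w$ a function. Suppose that $(X+w)(-\Delta+V)=(-\Delta+V+\delta)(X+w)$. The second order terms say that $X$ is a Killing field, so it commutes with $\Delta$ and has zero divergence. The remaining terms give $2\nabla w=\delta X$ and $X(V)+\Delta w=\delta w$. Hence, as in \cite{KTV,SZ},
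\be\label{int}
2\nabla w=\delta X,\qquad X(V+\delta/2)=\delta w .
\ee
In particular, a non-zero intertwiner of order zero is a constant, and it exists only if $\delta=0$. The transpose $(X+w)^t=-X+w$, taken without complex conjugation, intertwines in the opposite direction.

\subsection{Pairs of Killing fields}

If $X\neq0$ and $\tau X$ are Killing fields, the symmetric product of $d\tau$ with the covector dual to $X$ vanishes, so $\tau$ is constant. Thus two non-zero Killing fields are either \emph{proportional}, with a constant ratio, or \emph{independent} at generic points. We shall also use the identity $\nabla(Xu)=[X,\nabla u]$, valid for every Killing field $X$.

Suppose that $X,Y$ are independent Killing fields and that, for some functions $a,b,\kappa$,
\be\label{pair}
[X,Y]=aY-bX,\qquad \nabla a=\kappa X,\qquad\nabla b=\kappa Y .
\ee
Then $X(b)=\kappa\,g(X,Y)=Y(a)$. The gradient of this function can be computed in two ways, which gives
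\[
X(\kappa)Y+\kappa(aY-bX)=Y(\kappa)X-\kappa(aY-bX).
\]
Comparing coefficients we find
\be\label{kap}
X(\kappa)=-2a\kappa,\qquad Y(\kappa)=-2b\kappa .
\ee
It follows that $\nabla(Xb)=-\nabla(ab)$, $\nabla(Xa)=-\nabla(a^2)$ and $\nabla(Yb)=-\nabla(b^2)$. Therefore there are constants $\alpha,\beta,\theta$ such that
\be\label{ric}
X(a)=\alpha-a^2,\qquad Y(b)=\beta-b^2,\qquad X(b)=Y(a)=\theta-ab .
\ee

\section{The superintegrable hierarchies on the $n$-sphere}\label{s3}

We now describe the hierarchies that will appear in the classification. They are built from the known operators of \cite{CNO1,CNO2}, written in the oscillator form of \cite{GVVZ}. Let $n\ge2$, $J_{pq}=s_p\p_q-s_q\p_p$ and
\[
W_{pq}(x,y)=J_{pq}+(x+\tfrac12)\frac{s_q}{s_p}-(y+\tfrac12)\frac{s_p}{s_q}.
\]
Denote by $\ve_0,\dots,\ve_n$ the orthonormal basis of the space of parameters $l$. We begin with a chain of nodes $i=1,\dots,n$, with shifts and operators
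\be\label{std}
\rho_i=\ve_{i-1}-\ve_i,\qquad E_i=\frac{d_i}2\,W_{i-1,i}(l_{i-1},-l_i),\qquad d_i=1 .
\ee
Each end of the chain may be left \emph{plain}, or modified in one of two ways.
\begin{itemize}
\item At a \emph{double} end we add a node. On the left it has $\rho_{1'}=-\ve_0-\ve_1$ and $E_{1'}=\frac12W_{01}(-l_0,-l_1)$. On the right it has $\rho_{n'}=\ve_{n-1}+\ve_n$ and $E_{n'}=\frac12W_{n-1,n}(l_{n-1},l_n)$.
\item At a \emph{short} end we freeze a parameter. On the left we take $l_0=-\frac12$, $\rho_1=-\ve_1$ and $d_1=2$. On the right we take $l_n=\frac12$, $\rho_n=\ve_{n-1}$ and $d_n=2$.
\end{itemize}
Alternatively, the chain may be closed into a \emph{cycle} by a node with $\rho_{n+1}=\ve_n-\ve_0$ and $E_{n+1}=\frac12W_{n0}(l_n,-l_0)$. The added nodes have $d_i=1$. In all cases we evaluate $E_i^m$ at
\[
l(m)=l(0)+\sum_jm_j\rho_j,
\]
where the non-frozen entries of $l(0)$ are arbitrary, and we put $F_i^m=(E_i^m)^t$. The matrices $c_{ij}=d_i\,\rho_i\cdot\rho_j$ are listed in Table \ref{tab}.

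\begin{table}[ht]
\centering
\begin{tabular}{ll|ll}
ends & finite type & ends & affine type\\ \hline
plain, plain & $A_n=sl(n+1)$ & cycle & $A_n^{(1)}$\\
plain, short & $B_n=so(2n+1)$ & double, short & $B_n^{(1)}$\\
plain, double & $D_{n+1}=so(2n+2)$ & double, double & $D_{n+1}^{(1)}$\\
 & & short, short ($n\ge3$) & $D_n^{(2)}$
\end{tabular}
\caption{The types realized on $S^n$, $n\geq2$. We use $B_2=C_2$, $D_3=A_3$, $B_2^{(1)}=C_2^{(1)}$ and $D_3^{(1)}=A_3^{(1)}$.}\label{tab}
\end{table}

To check the relations we work in the ambient space. If $l_p$ is not frozen, let $x_p^\pm$ and $\pi_p^\pm$ act as $s_p$ and $\p_p-(\pm l_p+\frac12)/s_p$, followed by the shift $l_p\to l_p\pm1$. If $l_p$ is frozen, let $x_p^0=s_p$ and $\pi_p^0=\p_p$. The only non-zero commutators are $[\pi_p^\pm,x_p^\mp]=2$ and $[\pi_p^0,x_p^0]=1$. Hence the bilinears $x_p^\eta\pi_q^{\eta'}-x_q^{\eta'}\pi_p^\eta$ span an orthogonal Lie algebra. They commute with the invariant built from the $\pi$'s, which is $\sum_p\big(\p_p^2-(l_p^2-\frac14)/s_p^2\big)$. They also commute with the radial coordinate and with its derivative, so they intertwine the Hamiltonians (\ref{gen}).

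For $p\neq q$ the bilinear is $W_{pq}(\eta l_p,\eta'l_q)$, with $-\frac12$ in place of a frozen argument. Since $W_{pq}(x,y)^t=-W_{pq}(-x-1,-y-1)$, both $E_i$ and $F_i$ belong to the orthogonal algebra. A direct computation gives $[E_i,F_i]=d_i\,\rho_i\cdot l$. For $i\ne j$, either $E_i$ and $F_j$ involve four different coordinates, or $\rho_i-\rho_j$ has an entry $\pm2$ and is not a weight of the algebra. In both cases $[E_i,F_j]=0$. Then $E_j$ is a lowest weight vector, of weight $c_{ij}$, in a finite dimensional module of the $i$-th $sl(2)$. This gives the Serre relations for the $E$'s, and those for the $F$'s follow by transposition. Condition (\ref{N}) is clear.

Finally, take any manifold $(B,g_B)$, possibly a point, and functions $f\neq0$ and $U$ on it. Put
\be\label{warp}
g=g_B+f^2g_{S^n},\qquad V_m=U+\frac1{f^2}\sum_{p=0}^n\frac{l_p(m)^2-1/4}{s_p^2}.
\ee
Then $H_m$ is the sum of $f^{-2}H^S_{l(m)}$ and an operator on $B$ that does not depend on $m$. So the same $E_i,F_i$ define a hierarchy, which we call \emph{standard}. The affine hierarchies are periodic in $m$ and contain no new Hamiltonians.

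\section{The factorization along one direction}\label{s4}

From now on we consider an arbitrary hierarchy. In this section we show that, with a suitable normalization, $F_i^m$ is the transpose of $E_i^m$ and their vector fields do not depend on $m$.

\subsection{The operators $F_i$ and the transposes of $E_i$}

Fix a line $m+ke_i$. Write the operators along it as $E^k=X_k+w_k$ and $F^k=Y_k+z_k$, and put $\delta_k=V_{k+1}-V_k$. By (\ref{int}),
\be\label{line}
\begin{array}{ll}
2\nabla w_k=\delta_kX_k,\qquad&X_k(V_k+\delta_k/2)=\delta_kw_k,\\[1ex]
2\nabla z_k=-\delta_kY_k,&Y_k(V_k+\delta_k/2)=-\delta_kz_k .
\end{array}
\ee
We want to prove that $F^k$ is a constant multiple of $(E^k)^t$. This claim and the relation $E^{k-1}F^{k-1}-F^kE^k=h(k)$ are unchanged if we multiply $E^k$ and divide $F^k$ by the same constant.

The second order terms of the relation say that the product of the symbols of $X_k$ and $Y_k$ does not depend on $k$. By unique factorization of polynomials in the momenta, we may therefore assume that each pair $(X_k,Y_k)$ is $(X,Y)$ or $(Y,X)$, for two fixed Killing fields. When the pairs at $k-1$ and $k$ are both $(X,Y)$, the lower order terms give
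\begin{align}
[X,Y]&=(w_k-w_{k-1})Y+(z_k-z_{k-1})X,\label{l1}\\
h(k)&=X(z_{k-1})-Y(w_k)+w_{k-1}z_{k-1}-w_kz_k.\label{l0}
\end{align}

Suppose first that $Y=-\gamma X$. We may then take all the pairs equal to $(X,Y)$, and (\ref{l1}) shows that $\zeta=z_k-\gamma w_k$ does not depend on $k$. But $\zeta=F^k-\gamma(E^k)^t$ is an intertwiner of order zero, so $\zeta\delta_k=0$ for all $k$. By (\ref{N}) we get $\zeta=0$, as claimed.

Suppose now that $X$ and $Y$ are independent. If the pair is reversed between $k-1$ and $k$, the first order terms give $w_{k-1}=z_k$ and $z_{k-1}=w_k$, whence $h(k)=0$. This happens for at most one $k$. So $\Z$ is the union of two half-lines on each of which the pair is constant.

On such a half-line call the pair $(X,Y)$. By (\ref{l1}), $a=w_k-w_{k-1}$ and $b=z_{k-1}-z_k$ do not depend on $k$. They satisfy (\ref{pair}) with $2\kappa=\delta_k-\delta_{k-1}$. The second difference in $k$ of $X(V_k+\delta_k/2)=\delta_kw_k$ is $X(\kappa)=2a\kappa$, while (\ref{kap}) says that $X(\kappa)=-2a\kappa$. Hence $a\kappa=0$, and $\nabla a=\kappa X$ forces $\kappa=0$.

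Thus $a$ and $b$ are constants, and $\delta_k=\delta$ does not depend on $k$. The first differences of (\ref{line}) give $X(\delta)=a\delta$ and $Y(\delta)=b\delta$. Moreover $X(z_k)=-\frac12\delta\,g(X,Y)=-Y(w_k)$, so the first difference of (\ref{l0}) is $2=2ab$. In particular $[X,Y]\neq0$. Finally,
\[
0=2\nabla(Xz_k+Yw_k)=-[X,\delta Y]+[Y,\delta X]=-3\delta\,[X,Y].
\]
Hence $\delta=0$ on both half-lines, which contradicts (\ref{N}). This proves the claim.

\subsection{The normalized intertwining operators}

We have obtained $F_i^m=\gamma_i(m)(E_i^m)^t$ with non-zero constants $\gamma_i(m)$. Compare the second relation in (\ref{chev2}) with the transpose of the one in which $i$ and $j$ are exchanged. This gives $\gamma_i(m)\gamma_j(m+e_i)=\gamma_j(m)\gamma_i(m+e_j)$. Thus $\gamma_i(m)=\nu(m+e_i)^2/\nu(m)^2$ for some constants $\nu(m)$, and a change of normalization makes every $\gamma_i(m)$ equal to one.

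Let $\xi_i^m$ be the principal symbol of $E_i^m$. By (\ref{chev2}), $\xi_i^{m+e_i}=\pm\xi_i^m$, and for $i\neq j$ we can define
\be\label{q}
q(m)=\xi_i^{m+e_j}/\xi_i^m=\xi_j^m/\xi_j^{m+e_i}.
\ee
The two expressions show that $q^2$ is invariant under the shifts $e_i$ and $e_j$. The symbol of $E_iE_j$ is $q^2$ times that of $E_jE_i$. So the top order part of the Serre relation is $(q^2-1)^{1-c_{ij}}=0$. It follows that $\xi_i^m=\pm\xi_i^0$ for all $m$. By (\ref{q}) the product of these signs around each square of the lattice is one, and they are removed by a normalization with $\nu(m)=\pm1$.

We may therefore write
\[
E_i^m=\tfrac12\big(X_i+w_i(m)\big),\qquad F_i^m=\tfrac12\big(-X_i+w_i(m)\big),\qquad u_{ij}=D_jw_i ,
\]
with fixed Killing fields $X_i\neq0$. We remain free to change the sign of the pair $E_i,F_i$, by taking $\nu(m)=(-1)^{m_i}$. With $w_i^-=w_i(m-e_i)$ and $j\neq i$, equations (\ref{int}) and (\ref{chev2}) become
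\begin{gather}
2\nabla w_i=(D_iV)X_i,\qquad X_i(V+\tfrac12D_iV)=w_i\,D_iV,\label{e1}\\
X_i(w_i+w_i^-)+(w_i^-)^2-w_i^2=4h_i,\label{e2}\\
[X_i,X_j]=u_{ij}X_j-u_{ji}X_i,\label{e3}\\
X_i(w_j)+X_j(w_i+u_{ij})=u_{ij}w_j+u_{ji}w_i+u_{ij}u_{ji}.\label{e4}
\end{gather}
Applying $D_j$ to (\ref{e2}) we also obtain, for any $j$ including $j=i$,
\be\label{e5}
X_i(u_{ij})-u_{ij}u_{ii}=2c_{ij}\qquad\mbox{whenever }D_iu_{ij}=0 .
\ee

\section{The factorization along two directions}\label{s5}

Let $i\neq j$. We call this pair \emph{isolated} if it is a connected component of the diagram and $c_{ij}=c_{ji}=-2$, that is, a component of type $A_1^{(1)}$. Note that the pair is isolated if $h_i+h_j=0$. Indeed, in that case $c_{ik}+c_{jk}=0$ for every $k$, and the entries off the diagonal are non-positive.

\subsection{Proportional Killing fields}

Let $X_j=\tau X_i$ and $u=u_{ij}$. By (\ref{e3}), $u_{ji}=\tau u$. Then (\ref{e4}) takes the form
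\be\label{y}
X_i(y)=uy,\qquad y=w_i+w_j/\tau+u .
\ee
We shall prove two facts.
\begin{itemize}
\item[(a)] \emph{If $c_{ij}\ne0$, the pair is isolated.}
\item[(b)] \emph{If $c_{ij}=0$ and $u_{ii}$ does not depend on $m$, then $u_{ij}^2=u_{ii}^2+4$.}
\end{itemize}
In case (b) we have $D_iu=D_ju_{ii}=0$, so (\ref{e5}) gives $X_i(u)=uu_{ii}$ and $X_i(u_{ii})=u_{ii}^2+4$. Applying $D_i$ to (\ref{y}) gives $X_i(u_{ii}+u)=u(u_{ii}+u)$, and (b) follows.

To prove (a), observe that $4[E_i,E_j]$ acts on the $m$-th summand as multiplication by
\[
\varphi(m)=X_i(w_j-\tau w_i)+u\,(w_j-\tau w_i).
\]
This is an intertwiner of order zero, and hence a constant. The first order part of the identity $[F_i,[E_i,E_j]]=-c_{ij}E_j$ gives $D_i\varphi=4\tau c_{ij}\neq0$. So $\varphi$ vanishes at most once on each line of direction $e_i$.

If $\varphi(m)\ne0$, then $V_{m+e_i+e_j}=V_m$. In that case
\[
y/2=F_i^{m+e_j}+E_j^m/\tau=E_i^m+F_j^{m+e_i}/\tau
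\]
intertwines $H_m$ with both $H_{m+e_j}$ and $H_{m+e_i}$. If $y$ were not zero, it would be constant and we would have $D_iV=D_jV=0$ at $m$. Then $w_i(m)$ and $w_j(m)$ would be constant by (\ref{e1}), and $u$ would vanish by (\ref{y}). This would make $\varphi(m)=0$. Therefore $y=0$.

It follows that, with finitely many exceptions on each line of direction $e_i$,
\[
E_j^m=-\tau F_i^{m+e_j}=-\tau F_i^{m-e_i}.
\]
Inserting this and its transpose in (\ref{chev2}) we get $h_i(m+e_i+e_j)=h_i(m)$ and $h_j(m)=-\tau^2h_i(m)$, again with finitely many exceptions on each line. As the $h$'s are affine functions, both identities hold everywhere. The first one gives $c_{ij}=-2$. The second one gives $2=c_{jj}=-\tau^2c_{ij}$, so $\tau^2=1$ and $h_i+h_j=0$. This proves (a).

\subsection{Independent Killing fields}

Let $X_i$ and $X_j$ be independent. By (\ref{e3}), the functions $a=u_{ij}$ and $b=u_{ji}$ do not depend on $m$. By (\ref{e1}) they satisfy (\ref{pair}) with $X=X_i$, $Y=X_j$ and $\kappa=\frac12D_iD_jV$. So (\ref{kap}) and (\ref{ric}) hold. Applying $D_k$ to (\ref{e4}) we get, for every $k$,
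\be\label{three}
X_i(u_{jk})+X_j(u_{ik})=a\,u_{jk}+b\,u_{ik}.
\ee

\paragraph{The case $\kappa\neq0$.} Here $a$ and $b$ are functionally independent. From (\ref{e5}) and (\ref{ric}),
\[
u_{ii}=-a+\mu/a,\qquad\mu=\alpha-2c_{ij}.
\]
This does not depend on $m$, so $X_i(u_{ii})=u_{ii}^2+4$ by (\ref{e5}). Comparing powers of $a$ we find $\mu(\mu+\alpha)=0$ and $3\mu=\alpha+4$. There are only two solutions,
\be\label{two}
(\mu,\alpha,c_{ij})=(1,-1,-1)\qquad\mbox{or}\qquad(\mu,\alpha,c_{ij})=(0,-4,-2).
\ee
The same holds with $i$ and $j$ exchanged.

By (\ref{e1}), $w_i$ is locally a function of $a$, and $w_j$ is a function of $b$. Write $w_i=\Phi(a)-a/2$ and $w_j=\Psi(b)-b/2$. Then (\ref{e4}) becomes
\be\label{fe}
(\theta-ab)(\Phi'+\Psi')=a\Psi+b\Phi .
\ee
Applying $\p_a\p_b$ we obtain $(a\Phi)''+(b\Psi)''=0$. Hence $\Phi=ka+k_1+Q/a$ and $\Psi=-kb+k_2+Q'/b$, with coefficients that depend only on $m$. Substitution in (\ref{fe}) gives $k_1=k_2=0$ and $\theta Q=\theta Q'=0$. Thus
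\be\label{laur}
w_i=Pa+Q/a,\qquad w_j=P'b+Q'/b,\qquad P+P'=-1 .
\ee
If $c_{ij}=-1$, then $D_iQ=\mu=1$, and so $\theta=0$. If $c_{ij}=-2$, then $w_i^-=w_i+a$, and (\ref{e2}) reads $-4(2P+1)+4Q+8Q/a^2=4h_i$. This gives $Q=0$ and $h_i=-2P-1$. Consequently, if $c_{ij}=c_{ji}=-2$ we have $h_i+h_j=0$ and the pair is isolated.

\paragraph{The case $\kappa=0$.} Now $a$ and $b$ are constants. If both vanish, then $X_i$ and $X_j$ commute and $c_{ij}=0$ by (\ref{e5}). Suppose instead that, say, $a\ne0$. We claim that the pair is isolated.

By (\ref{e5}), $u_{ii}=-2c_{ij}/a$ is a constant and $u_{ii}^2=-4$. So $c_{ij}\ne0$. Then $c_{ji}\neq0$, which by (\ref{e5}) implies that $b\neq0$ and that $u_{jj}$ is a constant with $u_{jj}^2=-4$. Taking $k=i$ and $k=j$ in (\ref{three}) we get $u_{ii}=-a$ and $u_{jj}=-b$. Hence $c_{ij}=c_{ji}=-2$.

Assume that one of the two nodes, say $i$, has a further neighbour $k$. By (a), $X_k$ and $X_i$ are independent. Since $u_{ii}$ is constant, the pair $i,k$ also has $\kappa=0$, and so $u_{ik}=-u_{ii}=a$. For the same reason, $u_{jk}$ is $0$ or $b$ if $X_k$ and $X_j$ are independent. If they are proportional, (a) and (b) give $u_{jk}=0$. In every case (\ref{three}) becomes $0=a(u_{jk}+b)$, which is false. This proves the claim.

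\medskip
We can summarize this section as follows. \emph{Suppose that there are no isolated pairs.}
\begin{itemize}
\item[(I)] \emph{If $c_{ij}=0$, then $[X_i,X_j]=0$. If moreover $X_i$ and $X_j$ are independent, then $u_{ij}=u_{ji}=0$, and $X_j(u_{ii})=0$ by (\ref{three}).}
\item[(II)] \emph{If $i$ and $j$ are neighbours, then $X_i$ and $X_j$ are independent and do not commute. We have $\kappa\ne0$, equation (\ref{laur}) holds, and}
\[
X_i(a)=-c_{ij}^2-a^2,\qquad X_i(b)=X_j(a)=-ab .
\]
\emph{Either $c_{ij}=-1$ and $u_{ii}=-a+1/a$, or $c_{ij}=-2$, $u_{ii}=-a$ and $Q=0$. The entries $c_{ij}$ and $c_{ji}$ are not both $-2$.}
\end{itemize}

\section{Dynamical symmetries of a general hierarchy}\label{s6}

Throughout sections \ref{s61}--\ref{s63} the matrix $C$ is indecomposable, $r\geq2$, and $C$ is not of type $A_1^{(1)}$.

\subsection{The Dynkin diagram}\label{s61}

Let $j$ and $k$ be neighbours of $i$, and put $a=u_{ij}$, $b=u_{ji}$. If $c_{ij}=-2$, then $w_i=Pa$, so $u_{ik}$ is a constant multiple of $a$. Comparing the two expressions for $u_{ii}$ given by (II), we find $c_{ik}=-2$ and $u_{ik}=a$. Hence the number $d_i=-c_{ij}$ does not depend on the neighbour $j$. We call $i$ \emph{long} if $d_i=1$ and \emph{short} if $d_i=2$. For a long node the same comparison gives
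\[
u_{ik}=a\qquad\mbox{or}\qquad u_{ik}=-1/a .
\]
We say that $j$ and $k$ are on the same \emph{side} of $i$ if $u_{ik}=u_{ij}$. A long node has at most two sides, and a short node has one.

Suppose that $j\neq k$ are on the same side of $i$. In (\ref{laur}) we then have $D_kP=1$, so $D_kP'=-1$ and
\be\label{side}
u_{jk}=-b+(D_kQ')/b .
\ee
If $X_j$ and $X_k$ were independent, $u_{jk}$ would be $0$, $b$ or $-1/b$. None of these has the form (\ref{side}). So \emph{two neighbours on the same side have proportional Killing fields}.

Conversely, let $X_k=\tau X_j$ with $k\ne j$. By (I) and (II), the nodes $j$ and $k$ are not neighbours of each other, and they have the same neighbours. If $i$ is one of these, (\ref{e3}) gives $u_{ik}=a$ and $u_{ki}=\tau b$. Hence (\ref{side}) holds, and $u_{jk}^2=u_{jj}^2+4$ by (b). For a short $j$ this would read $b^2=b^2+4$. So $j$ is long, and
\be\label{par}
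u_{jk}=-(b+1/b).
\ee
A neighbour on the other side of $j$ would give (\ref{par}) with $b$ replaced by $-1/b$, that is, with the opposite sign. Therefore $j$ has only one side. The same conclusions apply to $k$.

The equation $X_k(u_{ki})=-1-u_{ki}^2$ now gives $\tau^2=1$, and after a change of sign we may take $X_k=X_j$. By (\ref{laur}), $w_j=P'b+Q'/b$ and $w_k=P'b+Q''/b$. Inserting these in (\ref{y}), and using $X_j(b)=-1-b^2$, we obtain
\be\label{QQ}
Q'+Q''=1 .
\ee
A third node $k'$ with a proportional Killing field would give $D_{k'}Q'=D_{k'}Q''=-1$ by (\ref{par}), contradicting (\ref{QQ}).

Let us group the nodes with proportional Killing fields into \emph{classes}. We have shown that a class consists of one long node, one short node, or two long nodes. A class of the first kind has at most two neighbouring classes, one on each side. A class of the other two kinds has only one. Hence the classes form either a path of $n\ge2$ vertices, with plain, short or double ends, or a cycle of $n+1\geq3$ single long nodes. By (II), a path with two short ends has $n\ge3$. \emph{These are exactly the diagrams of Table \ref{tab}.}

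\subsection{The metric}

Number the classes consecutively, with indices modulo $n+1$ in the case of a cycle. The field $X_i$ and the functions $u_{i,i\pm1}$ depend only on the classes. Put $Z_i=X_i/d_i$, and define functions $t_i$ by
\[
u_{i,i-1}=-d_it_i,\qquad u_{i,i+1}=d_i/t_i .
\]
At the end of a path only one of these formulas applies. Elsewhere they agree, because the two neighbours are on different sides. From (I) and (II),
\be\label{Zt}
Z_i(t_i)=1+t_i^2,\qquad Z_i(t_{i-1})=-t_{i-1}t_i,\qquad Z_i(t_{i+1})=-t_{i+1}/t_i,
\ee
and $Z_i(t_j)=0$ for the other $j$. These are the relations satisfied by $J_{i-1,i}$ and the ratios $s_j/s_{j-1}$.

Let $\kappa_i$ be the function $\kappa$ of the pair $i,i+1$. By (\ref{pair}), $\nabla t_i=-\kappa_it_i^2Z_i$ and $\nabla t_{i+1}=-\kappa_iZ_{i+1}$. Hence $\kappa_{i-1}=\kappa_it_i^2$ whenever both sides are defined. For a cycle this gives $t_1\cdots t_{n+1}=\pm1$, and we obtain the plus sign by changing the sign of $E_{n+1},F_{n+1}$ if necessary. Thus there are, locally, functions $\sigma_0,\dots,\sigma_n$ with $\sigma_p^2=-1/\kappa_p$ whenever $\kappa_p$ is defined, and such that
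\be\label{sig}
t_i=\sigma_i/\sigma_{i-1},\qquad\nabla t_i=Z_i/\sigma_{i-1}^2 .
\ee
Equation (\ref{kap}) gives $Z_i(\sigma_i)=\sigma_{i-1}$ if $\kappa_i$ is defined, and $Z_i(\sigma_{i-1})=-\sigma_i$ if $\kappa_{i-1}$ is defined. At least one of them is. Together with (\ref{Zt}), this shows that $Z_i$ acts on all the $\sigma_p$ as the rotation $J_{i-1,i}$.

In particular the matrix $Z_i(\sigma_j)$, $1\le i,j\le n$, is triangular with non-zero diagonal. So $Z_1,\dots,Z_n$ are independent, and by (\ref{sig}) the functions $t_1,\dots,t_n$ are functionally independent. Therefore $f^2=\sum_p\sigma_p^2$ does not vanish identically, and $s_p=\sigma_p/f$ defines a submersion $s$ into the complex sphere $S^n$. It maps $Z_i$ to $J_{i-1,i}$, and $Z_i(f)=0$.

Let $\cal D$ be the distribution spanned by the $Z_i$. By (\ref{sig}) it is the orthogonal complement of the fibres of $s$. It has rank $n$ and is mapped isomorphically onto the tangent space of $S^n$, so it is transversal to the fibres and non-degenerate. It is integrable by (\ref{e3}). Choose local coordinates consisting of $t_1,\dots,t_n$ and of functions $v^1,\dots,v^{N-n}$ that are constant on its leaves. In these coordinates $Z_i=J_{i-1,i}$, $f=f(v)$, and the metric has no mixed terms. On the unit sphere the gradient of $s_i/s_{i-1}$ is $J_{i-1,i}/s_{i-1}^2$, so
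\[
g(Z_i,Z_j)=\sigma_{i-1}^2Z_j(t_i)=f^2\,g_{S^n}(J_{i-1,i},J_{j-1,j}).
\]
The $Z_i$ are Killing fields that commute with the $\p/\p v^\mu$, so the remaining block of the metric depends only on $v$. Thus $g=g_B+f^2g_{S^n}$.

\subsection{The potentials}\label{s63}

For each pair of consecutive classes $p,p+1$ define $l_p(m)=P+\frac12$, with $P$ as in (\ref{laur}). Since $P+P'=-1$, the coefficient of $1/t_p$ in $w_p$ is $d_p(l_p-\frac12)$, and the coefficient of $t_{p+1}$ in $w_{p+1}$ is $d_{p+1}(l_p+\frac12)$. At a plain end we use the remaining coefficient to define $l_0$ or $l_n$. At a short end that coefficient is zero, which corresponds to the frozen value. At a double end the two remaining coefficients are related by (\ref{QQ}), which amounts to reversing the sign of $l_0$ or $l_n$. Hence the $E_i^m$ are the operators of section \ref{s3}, evaluated at $l(m)$.

All the differences $u_{ij}$ are now known from (I), (II) and (\ref{par}). Their coefficients give $D_jl=\rho_j$, so that $l(m)=l(0)+\sum_jm_j\rho_j$.

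Let $V_m^0$ be the potential (\ref{warp}) with $U=0$. Both $V_m$ and $V_m^0$ satisfy (\ref{e1}) with the same $X_i$ and $w_i$. By the first of these equations, $U=V_m-V_m^0$ does not depend on $m$. By the second, $X_i(U)=0$ for all $i$, so $U$ is a function on $B$. Together with section \ref{s3}, this proves our main result.

\begin{theorem}
Let $C$ be an indecomposable generalized Cartan matrix of size $r\ge2$, not of type $A_1^{(1)}$. A hierarchy of type $C$ exists if and only if $C$ appears in Table \ref{tab}. Near a generic point of the complexification of $M$, every such hierarchy is standard, up to normalization and the numbering of the nodes. Its metric and potentials are given by (\ref{warp}), and its intertwining operators are those of section \ref{s3}.
\end{theorem}

In particular, there are no hierarchies of types $C_n$ ($n\ge3$), $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, or of any indefinite type, in any dimension or signature. Since $A_3=D_3$, this algebra has two kinds of realization, with fibres $S^3$ and $S^2$.

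\subsection{The $so(2N+2)$-hierarchy}

Let now $C$ be the Cartan matrix of a semisimple Lie algebra $\mathfrak g$ with no ideal $sl(2)$. The theorem applies to the sublattice of each simple ideal. It gives a non-degenerate distribution ${\cal D}_k$ of rank $n_k\ge2$, and the ideal is $sl(n_k+1)$, $so(2n_k+1)$ or $so(2n_k+2)$.

Take nodes $i$ and $j$ of different ideals. By (I) and (II), $X_j$ commutes with the fields of the neighbours of $i$, whereas $X_i$ does not. So $X_i$ and $X_j$ are independent, and $X_j(u_{ii})=0$ by (I). Since $\nabla u_{ii}$ is a non-zero multiple of $X_i$, we get $g(X_i,X_j)=0$. The ${\cal D}_k$ are therefore mutually orthogonal, and $\sum_kn_k\le N$. It follows that
\[
\dim\mathfrak g\le\sum_k(n_k+1)(2n_k+1)\le(N+1)(2N+1).
\]
Equality requires a single ideal with $n_k=N$. In that case $B$ is a point and $f,U$ are constants.

\begin{corollary}
Let a semisimple algebra $\mathfrak g$ without $sl(2)$ ideals be realized by a hierarchy in dimension $N$. Then $\dim\mathfrak g\le(N+1)(2N+1)$, with equality only for $\mathfrak g=so(2N+2)$. In that case $M$ has constant non-zero curvature, and the Hamiltonians are locally (\ref{gen}) with $n=N$, up to a factor and an additive constant. For $N=2$ the possible algebras are exactly $sl(3)$, $so(5)$ and $so(6)$, and each of them forces this same conclusion.
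\end{corollary}

If $M$ is Riemannian, it is then locally a sphere or a hyperbolic space. The Hamiltonian (\ref{gen}) is maximally superintegrable \cite{Iliev}, so in these cases superintegrability is a consequence of the dynamical algebra. On a surface, the $su(3)$ and $so(6)$ hierarchies of \cite{CNO1} are the only ones with these algebras, up to scale, an additive constant and the choice of real form.

\subsection{The excluded hierarchies}

The types $A_1$ and $A_1^{(1)}$ have to be excluded, because they do not restrict the potential. This follows from the usual chain of Darboux transformations \cite{VS}. Take any non-constant analytic $V_0$ on an interval, a number $h(0)\notin\Z$, and $\lambda_m=(h(0)+2m+1)^2$. Solve successively, in both directions,
\[
V_m=w_m^2-w_m'+\lambda_m,\qquad V_{m+1}=w_m^2+w_m'+\lambda_m .
\]
The solutions are meromorphic on the interval. The operators $E^m=\frac12(\p+w_m)$ and $F^m=(E^m)^t$ satisfy $[E,F]=\frac14(\lambda_m-\lambda_{m-1})=h(0)+2m$, so they form a hierarchy of type $A_1$. Taking $m=m_1-m_2$, $E_1=F_2=E$ and $E_2=F_1=F$ gives one of type $A_1^{(1)}$.

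Condition (\ref{N}) cannot be dropped either. Let $V_m=0$ on the line, and let $E_{pq}$ act as $\p+\lambda_q$ followed by the shift $\lambda\to\lambda+\ve_p-\ve_q$, for $1\le p\neq q\le k$. These operators commute with the Hamiltonian and generate $sl(k)$, for every $k$, in dimension one.

Finally, our classification concerns scalar Hamiltonians without a vector potential and generators of first order. It does not cover magnetic fields, generators of higher order, or algebras of Heisenberg type such as that of the oscillator.

\end{document}
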